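# Majorana symmetry-protected phases can be many-body localized, but never strictly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a symmetry-protected topological (SPT) phase whose domain walls carry Kitaev chains occur throughout the spectrum of a many-body localized system? We show that the answer depends on whether the conserved quantities have tails. First, no complete set of strictly local, symmetric, commuting projectors has even one eigenstate in such a phase. The proof assumes neither a diagonalizing circuit nor local operators that flip the projectors. Second, we construct finite-range random Hamiltonians with a complete set of exponentially localized conserved quantities, almost all of whose eigenstates lie in such a phase. Both results come from the quantum dimension √2 of a Majorana mode, which is irrational but can be approximated by rationals. For finite Abelian $G$, every phase in the standard classification of two-dimensional SPTs with symmetry $G\times\mathbb Z_2^F$ is therefore localizable, and exactly the supercohomology phases are strictly localizable.

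## I. Introduction

Many-body localization (MBL) lets highly excited states keep orders normally found only in ground states [1,2]. Potter and Vishwanath [3] asked which SPT orders can survive in this way. They assumed that exponentially localized conserved quantities can be deformed into strictly local ones, and so called a phase localizable if it arises from a complete set of local commuting projectors. They argued, without a proof, that the $\mathcal N=1$ topological superconductor with $\mathbb Z_2$ symmetry fails this test.

Their argument concerned the ground state alone, and it was undercut when Tarantino and Fidkowski found a commuting projector model for that phase [4] (see also [5]). The projectors of that model are not complete, however, so it does not decide localizability.

Complete sets were later constructed for supercohomology phases, using circuits that are symmetric as a whole [6,7]. Ellison and Fidkowski argued that no such circuit exists for the remaining phases [6, Appendix G]. This is the closest earlier result. Classifications based on quantum cellular automata [8–10] likewise start from a locality-preserving unitary, or equivalently from independent conserved quantities that can each be flipped locally. The definition in Ref. [3] does not supply such a unitary.

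Here we settle the question. Theorem 1 proves the conjectured obstruction from completeness alone, in every dimension $d\ge2$. Theorem 2 shows that the obstruction disappears once exponential tails are allowed. The $\mathcal N=1$ phase can thus be localized, and the deformation assumption of Ref. [3] fails in the presence of symmetry.

| 2D fermionic SPT phase | Strictly localizable | Exponentially localizable |
|---|---|---|
| Supercohomology (even $\mathcal N$) | Yes [6,7] | Yes |
| Kitaev chains on domain walls (odd $\mathcal N$) | **No** (Theorem 1) | **Yes** (Theorem 2) |

The number √2 is familiar in this setting as the index of Majorana translation [11], and the edge of the $\mathcal N=1$ phase has been described by a constrained Hilbert space [12]. We also borrow the analysis of commuting operators by Bravyi and Vyalyi [13] and the cleaning argument for local codes [14].

## II. Two notions of many-body localizability

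We work on the torus $\mathbb Z_L^d$ with $L\to\infty$. Distances use the maximum norm, $B(x,r)$ is a ball, and $X^{+r}$ is the $r$-neighborhood of $X$. Each site has a finite-dimensional Hilbert space graded by fermion parity $P_F$. The algebra of all operators, even and odd, supported in $X$ is $\mathcal A_X$.

A finite Abelian group $G$ acts on-site by even unitaries. An operator is *symmetric* if it commutes with $G\times\mathbb Z_2^F$. The sign $\approx$ denotes equality up to errors that vanish faster than every power of $L$, uniformly for operators of bounded norm.

A state is *short-range entangled* (SRE) if it equals $V|0\rangle$, where:

- $|0\rangle$ is a product of on-site vectors of definite parity;
- $V$ is an even unitary and, for some $r=o(L)$ and every $O\in\mathcal A_X$, both $VOV^\dagger$ and $V^\dagger OV$ are $\approx$ elements of $\mathcal A_{X^{+r}}$.

Two states are in the *same phase* if, after adding symmetric product ancillas, they are related by a circuit of symmetric gates with light cone $o(L)$, or by finite-time evolution with symmetric interactions that decay faster than any power. By Lieb–Robinson bounds, both operations preserve the SRE property, and the second includes transport along gapped paths [15].

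A **complete family** is a set of commuting symmetric projectors whose nonzero joint eigenspaces are one-dimensional. The projectors need not be independent. The *range* of a family is the largest diameter of their supports.

Consider a complete family with boundedly many projectors per site, all but a vanishing fraction of whose eigenstates lie in a given phase.

- The phase is **strictly localizable** if the family can be chosen with bounded range.
- It is **exponentially localizable** if each projector can be approximated within distance $\ell$ of its site with error $O(e^{-\ell/\xi})$.

The error is measured by $\|O\|_2^2=\operatorname{tr}O^\dagger O$, where $\operatorname{tr}$ is the normalized trace. This norm measures the weight of $O$ on microscopic operators. It permits rare resonant regions, as do the physical definitions in Refs. [2,3].

## III. Preliminaries

### A. Majorana dimer states

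Place on each site a spin $\tau_x\in G$ and a fixed even number of Majorana operators $\gamma_i$. The symmetry multiplies all spins by $g$. Fix a length $R$, and let $B_i$ be the ball of radius $R$ around the site of $i$. A *dimer state* is

$$\Psi_D\propto\sum_\tau|\tau\rangle\otimes\Phi_\tau,$$

subject to two conditions.

**(D1)** Each $\tau$ determines a perfect matching $M(\tau)$ of the Majoranas into ordered pairs, with $M(g\tau)=M(\tau)$. The dimer containing $i$ lies in $B_i$ and depends only on the spins there. The unit vector $\Phi_\tau$ has $\mathrm i\gamma_i\gamma_j=1$ on every dimer $(i,j)$.

**(D2)** $\Phi_{g\tau}=\lambda(g)\Phi_\tau$ for a character $\lambda$. If $\tau'$ differs from $\tau$ only at $x$, then $\Phi_{\tau'}=b\,\Phi_\tau$, where $b$ is an even operator in $B(x,R)$ that depends only on $\tau,\tau'$ in that ball.

The ground state $\Psi_{\rm TF}$ of Ref. [4] is an example with $G=\mathbb Z_2$. It has a spin on each plaquette of the honeycomb and two Majoranas on each link. Away from domain walls these two are paired. Along a wall, dimers join successive links.

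We use the following facts from Ref. [4]. There are local symmetric Hermitian operators $\hat b_p$ that flip spin $p$ and rearrange the dimers accordingly. They commute, and $\hat b_p^2$ projects onto the correct decoration around $p$.

Applying the $\hat b_p$ to the decorated all-up state defines the $\Phi_\tau$ and gives (D2). Applying instead the gates $(\tau^z_p\hat b_p^2+\hat b_p)/\sqrt2+1-\hat b_p^2$ produces $\Psi_{\rm TF}$ from this product state, so $\Psi_{\rm TF}$ is SRE.

### B. Phases of Majorana type

Let $a$ be a lattice gauge field with values in $G\times\mathbb Z_2^F$. On a box where $a$ is flat, it is generated by an on-site gauge transformation $U$. For symmetric $O$ in that box, put $O^a=UOU^\dagger$. This does not depend on the choice of $U$, and it preserves commutation relations.

Let $\Psi$ be an eigenvector of the symmetry, and let $a$ be flat on the torus. A *twist* of $\Psi$ is a symmetry eigenvector $\Psi^a$ with $\langle O^a\rangle_{\Psi^a}\approx\langle O\rangle_\Psi$ for all symmetric $O$ of diameter $o(L)$.

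Consider the four gauge fields with holonomy $1$ or $P_F$ along $x_1$, holonomy $1$ or $g$ along $x_2$, and fixed holonomies in any further directions. We say that $\Psi$ is of **Majorana type** if, for some such choice, it has four twists whose fermion parities multiply to $-1$. This expresses the fact that a $g$ domain wall responds to a $\pi$ flux as a Kitaev chain does.

The property is invariant under the operations that define a phase. Given a symmetric evolution, twist each of its gates or terms, discarding the negligible terms of diameter above $L/10$. The twisted evolution conserves parity, and by the Lieb–Robinson bound it carries twists of the initial state to twists of the final one.

The state $\Psi_{\rm TF}$ is of Majorana type. To see this, take any spin configuration, decorate it according to the twisted rules, and apply $\prod_p(1+\hat b_p^a)$. The result is the unique twisted ground state. It is a twist, because local expectation values are computed from nearby spins, dimers and plaquette operators only.

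Its parity is that of the initial dimer configuration. A $P_F$ seam reverses each dimer that crosses it, and each reversal changes the parity. The number of these dimers equals, modulo two, the number of walls crossing the seam. That number is odd exactly when the holonomy along $x_2$ is nontrivial.

### C. Graded algebras

We use standard facts about finite-dimensional graded $*$-algebras of operators [16]. Call such an algebra *central* if its even central elements are scalars.

1. Every such algebra is a direct sum of central ones. A central algebra has no nontrivial graded ideal, and graded tensor products of central algebras are central.
2. A central algebra has dimension $n^2$ or $2n^2$. In the first case it contains an even unitary implementing its grading. In the second it contains an odd unitary that commutes with the whole algebra.
3. If $\mathcal M\subset\operatorname{End}\mathcal H$ is central and unital, then $\operatorname{End}\mathcal H$ is the graded tensor product of $\mathcal M$ and its supercommutant.

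## IV. Obstacle to strict localization

**Theorem 1.** *Let $d\ge2$. No SRE eigenstate of a complete family of range $o(L)$ is of Majorana type.*

We will attach a dimension to each boundary of a region on which the projectors are fixed. Completeness forces this dimension to be independent of the holonomy along the boundary. For a state of Majorana type, changing the holonomy would multiply it by twice a rational square.

### A. Local constraints and a string operator

Let $\Psi$ be an SRE eigenstate. Choose $r=o(L)$ at least as large as the range and as the length in the definition of SRE. By completeness, the algebra $\mathcal D$ generated by the family is maximal Abelian. All its elements are symmetric.

*Dephasing* by a projector $\Pi$ means the map $O\mapsto\Pi O\Pi+(1-\Pi)O(1-\Pi)$. Dephasing by a set of commuting even projectors gives an operator $E(O)$ that commutes with all of them. Only projectors overlapping the support of $O$ have any effect.

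Let $q_x$ be the minimal projector of $\mathcal D\cap\mathcal A_{B(x,2r)}$ that fixes $\Psi$. For $O\in\mathcal A_{B(x,r)}$, both $E(O)$ and the projectors used to form it belong to this algebra. Hence

$$q_xOq_x=q_xE(O)q_x=\langle O\rangle_\Psi\,q_x,\qquad O\in\mathcal A_{B(x,r)}.\tag{1}$$

Also $\prod_xq_x=|\Psi\rangle\langle\Psi|$. We add the $q_x$ to the family, which remains complete and has range at most $4r$.

The next lemma establishes the string operator posited in Ref. [3]. It need not preserve locality along the cut.

**Lemma 1.** *Given a complete family of range $o(L)$, an element $g\in G\times\mathbb Z_2^F$ and a coordinate hyperplane, there is a unitary $W$ that maps every projector to its twist by a $g$ cut along the hyperplane. It commutes with all operators whose distance from the hyperplane exceeds the range.*

*Proof.* Expand each projector that crosses the cut as $\Pi=\sum_jA_jB_j$, with $A_j$ supported just below the cut and $B_j$ a homogeneous operator basis just above it. The $A_j$ of all these projectors generate a unital graded $*$-algebra $\mathcal M$, which the symmetry preserves.

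Every non-crossing projector commutes with $\mathcal M$. Either it is disjoint from the support of $\mathcal M$, or it commutes with $\Pi$ and the $B_j$, and therefore with each $A_j$.

Let $z$ be a minimal even central projector of $\mathcal M$. It commutes with both the crossing and the non-crossing projectors. So $z\in\mathcal D$, and $z$ is symmetric. Thus $g$ preserves each summand $\mathcal Mz$.

By fact 3, $g\otimes\mathrm{id}$ defines an automorphism of $\operatorname{End}(z\mathcal H)$, which is implemented by a unitary. Let $W$ be the direct sum of these unitaries. It acts as $g$ on $\mathcal M$ and trivially on the supercommutant. Hence $W\Pi W^\dagger=\sum_jg(A_j)B_j$, while non-crossing projectors and distant operators are unchanged. ∎

Since $G$ is Abelian, the twisted family is again a complete family, and the lemma can be iterated. For every flat $a$, the $q_x^a$ therefore fix a unique state $\Psi^a$. Equation (1), which holds for any larger $r=o(L)$, shows that it is a twist of $\Psi$. Any other twist has overlap $\approx1$ with it in modulus, and so has the same parity.

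### B. Boundary dimensions

For a region $F$, write $Q=\prod_{x\in F}q_x^a$ and $F^\circ=\{x:B(x,Kr)\subset F\}$. Here $K$ is a large constant depending only on $d$.

**Lemma 2.** *Suppose that $a$ is flat within distance $Kr$ of $F$. For large $L$, $Q\neq0$ and $Q\mathcal A_{F^\circ}Q=\mathbb CQ$.*

Flux may pass through the holes of $F$. The proof, in Appendix A, is the only place where we use short-range entanglement.

Partition the complement of $F^\circ$ into pieces $\Sigma_\alpha$ such that no constraint $q_x^a$, $x\in F$, overlaps two pieces. From now on $E$ denotes dephasing by these constraints. Let $\mathcal M_\alpha$ be the algebra generated by $E(\mathcal A_{\Sigma_\alpha})$.

**Lemma 3.** *The algebras $\mathcal M_\alpha Q$ are central, and $\operatorname{End}(Q\mathcal H)$ is their graded tensor product. In particular,*

$$(\operatorname{rank}Q)^2=\prod_\alpha\mu_\alpha,\qquad\mu_\alpha=\dim\mathcal M_\alpha Q.\tag{2}$$

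*Proof.* Let $T\in\operatorname{End}(Q\mathcal H)$ be homogeneous. Define $\tilde T(O\psi)=OT\psi$ for $O\in\mathcal A_{F^\circ}$ and $\psi\in Q\mathcal H$, and set $\tilde T=0$ on the orthogonal complement of these vectors. This is well defined, since by Lemma 2 the inner product $\langle O\psi|O'\psi'\rangle$ is $\langle\psi|\psi'\rangle$ times a function of $O^\dagger O'$.

The operator $\tilde T$ commutes with $\mathcal A_{F^\circ}$. So $\tilde T$, if even, or $P_F\tilde T$, if odd, is supported outside $F^\circ$. Since $T\mapsto P_FT$ permutes the odd operators, every operator on $Q\mathcal H$ is the compression of one supported in $\bigcup_\alpha\Sigma_\alpha$.

For $O_\alpha\in\mathcal A_{\Sigma_\alpha}$, the assumption on the pieces gives $E(\prod O_\alpha)=\prod E(O_\alpha)$, in any order of the factors. The $\mathcal M_\alpha Q$ therefore supercommute and generate $\operatorname{End}(Q\mathcal H)$. An even central element of one of them commutes with everything, so it is a scalar. By fact 1, the multiplication map from their tensor product is injective. ∎

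### C. Counting on a pair of pants

Take $-L/2\le x_1<L/2$ and fix the holonomies in directions $3,\dots,d$. Consider a band, and the same band with a hole:

$$F'=\{|x_1|\le 3L/8\},\qquad F=F'\setminus\{|x_1|<L/8,\ |x_2-L/2|<L/8\}.$$

The complement of $F^\circ$ has three natural pieces. One, $\Sigma_0$, surrounds the hole. The other two, $\Sigma_-$ and $\Sigma_+$, lie to the left and right of the band and meet at $x_1=L/2$, far from all constraints.

Each $\mu_\alpha$ depends only on the gauge field near its own boundary. Indeed, let $C_\alpha\subset F$ be the collar of width $L/32$ along that boundary, and let $Q_\alpha$ be the product of its constraints. Lemma 3 applied to $C_\alpha$ shows that $\mathcal M_\alpha Q_\alpha$ is central. Multiplication by $Q$ maps it onto $\mathcal M_\alpha Q\ne0$, and is an isomorphism by fact 1.

By gauge invariance, $\mu_\pm$ are thus functions $\mu_\pm(h)$ of the $x_2$ holonomy $h\in G$ on their collars. The same functions describe the band $F'$.

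Now place a cut at height $x_2=L/2$, with value $h$ for $x_1<0$ and $h'$ for $x_1\ge0$. Its flux lies in the hole and at $x_1=L/2$, so Eq. (2) applies to $F$.

Add a second cut, with value $g$, along all of $x_2=0$. The unitary $W$ of Lemma 1 inserts this cut and commutes with the constraints near the first one. The rank of $Q$ is therefore unchanged. So is $\mu_0$, because the new cut misses $C_0$. Equation (2) gives

$$\mu_-(gh)\,\mu_+(gh')=\mu_-(h)\,\mu_+(h')\qquad\text{for all }g,h,h'\in G.$$

The hole allows $h$ and $h'$ to vary independently, so the positive ratio $\mu_+(gh')/\mu_+(h')$ does not depend on $h'$. Its product over all $h'\in G$ is one. We conclude that

$$\mu_+(g)=\mu_+(1)\qquad\text{for all }g\in G.\tag{3}$$

### D. Fermion parity

Let $a$ be flat, with trivial holonomy along $x_1$ and holonomy $h$ along $x_2$. Let $a'$ have an additional $P_F$ seam at $x_1=L/2$. We claim that $\Psi^a$ and $\Psi^{a'}$ have the same parity exactly when $\mu_+(h)$ is a perfect square.

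Use the band $F'$, for which $\operatorname{End}(Q\mathcal H)=\mathcal M_-Q\otimes\mathcal M_+Q$. There is a unitary $u$ on $Q\mathcal H$ that commutes with the first factor and implements the grading of the second:

- If $\mu_+(h)$ is a square, take the even unitary of $\mathcal M_+Q$ from fact 2.
- Otherwise both dimensions are twice a square, by Eq. (2). Take the odd central unitary of $\mathcal M_-Q$.

The state $u\Psi^a$ satisfies the constraints with $x\in F'$, which do not see the seam. Any other constraint is supported in $\Sigma_-\cup\Sigma_+$. Expand it in homogeneous products $O_-O_+$ and dephase. Since $q_x^a$ and $q_x^{a'}$ are both fixed by $E$,

$$q_x^a=\sum E(O_-)E(O_+),\qquad q_x^{a'}=\sum(-1)^{|O_+|}E(O_-)E(O_+),$$

where $|O_+|$ is the parity of $O_+$. Thus $uq_x^au^\dagger=q_x^{a'}$ on $Q\mathcal H$, and $\Psi^{a'}\propto u\Psi^a$. This proves the claim.

By Eq. (3), the seam changes the parity in the same way for $h=g$ and $h=1$. The four parities multiply to $+1$, which proves Theorem 1. ∎

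Product ancillas do not evade the theorem, because a complete family extends to them by on-site projectors.

## V. A localized Hamiltonian with exponential tails

**Theorem 2.** *Let $\Psi_D$ be a dimer state in any dimension, and let $\xi>0$. Attach to each Majorana a neutral qudit of suitable finite dimension, independent of $L$. There is a symmetric Hamiltonian of range at most $6R$, with independent random couplings, that almost surely has the following properties.*

*(a) Its spectrum is nondegenerate.*

*(b) It conserves a complete family with boundedly many projectors per site. For every $\ell$, each projector at $x$ is within $e^{-\ell/\xi}$ in $\|\cdot\|_2$ of a conserved projector supported in $B(x,\ell+3R)$.*

*(c) All but a fraction $1/L$ of its eigenstates are obtained from $\Psi_D$, up to product ancillas, by a circuit of symmetric gates with light cone $O(\log L)$. For some eigenstates the light cone is bounded.*

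### A. Trading Majoranas for registers

A Majorana with a qudit of dimension $2k$ has formal dimension $2\sqrt2\,k$. A complex fermion with an $m$-state register has dimension $2m$. These can be made nearly equal. Choose

$$2k^2=m^2+7.$$

This has arbitrarily large solutions, obtained from $(m,k)=(11,8)$ by iterating $(m,k)\mapsto(3m+4k,\,2m+3k)$.

The physical Hilbert space $\mathcal H$ is the unconstrained space of the spins, the Majoranas and one $2k$-state qudit per Majorana.

We compare it with an auxiliary system that has the same spins and, for each $i$, a complex fermion with occupation $n_i$ and a register $c_i\in\{1,\dots,m,*\}$. Call $i$ a *defect* if $c_i=*$, and let $D_i$ be the corresponding projector. Impose one rule:

> The partner of a defect in $M(\tau)$ must have its register in $\{1,2,3,*\}$.

Let $P$ project onto the configurations that obey this rule, and let $\mathcal K$ be its range.

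An auxiliary dimer has $m^2+7=2k^2$ allowed register pairs and two complex fermions. It therefore has $4k^2$ even and $4k^2$ odd states, exactly like a physical dimer with its two qudits.

Fix a graded $*$-isomorphism $\varphi$ from the auxiliary dimer algebra to the physical one. Choose it to take the projector onto $n_i=n_j=0$, $c_i=c_j=1$ to the projector onto $\mathrm i\gamma_i\gamma_j=1$ with both qudits in state $1$.

For each $\tau$, let $\varphi_\tau$ be the graded tensor product of copies of $\varphi$ over $M(\tau)$. It is an isomorphism of full matrix algebras, so it is implemented by a unitary $J_\tau$. Fix its phase by

$$J_\tau\Omega=\Phi_\tau\otimes|1\cdots1\rangle,$$

where $\Omega$ has all $n_i=0$ and $c_i=1$. Then $J=\bigoplus_\tau J_\tau$ is a unitary from $\mathcal K$ onto the whole of $\mathcal H$. By (D2), it intertwines $G$ and $P_F$ up to constant phases.

**Lemma 4.** *If an auxiliary operator $O$ is supported in $X$, then $JPOPJ^\dagger$ is supported in $X^{+2R}$.*

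The proof is in Appendix B. We may now work entirely in $\mathcal K$, where $\Psi_D$ has become a product paramagnet.

### B. The Hamiltonian

Let $X_x^g$ multiply $\tau_x$ by $g$, and let $T_j=\sum|c\rangle\langle c'|_j$, summed over distinct $c,c'\in\{1,\dots,m\}$. Define $H=J\tilde HJ^\dagger$, with

$$\tilde H=P\Big[\sum_{x,\,g\ne1}t_{x,g}X_x^g+\sum_i\epsilon_i(n_i,c_i)+\sum_iD_i\Big(w_i(\tau|_{B_i})+\sum_{j\in B_i}s_{ij}T_j\Big)\Big]P.$$

Here $t_{x,g^{-1}}=\bar t_{x,g}$, the other couplings are real, and $w_i$ is a $G$-invariant function. All free real parameters are independent, bounded random variables with densities. By Lemma 4, $H$ is a sum of symmetric terms of range at most $6R$.

Every $D_i$ is conserved. Given the set of defects, merge their overlapping balls $B_i$ into *puddles*. Call each puddle, and each site outside the puddles, a *block*.

In this sector every nontrivial constraint and every term of $\tilde H$ lies within one block. The sector is thus a tensor product over blocks $C$, and $\tilde H=\sum_CH_C$.

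Appendix C proves (a). The eigenstates are consequently products $\bigotimes_C\phi_C$, in which each $\phi_C$ has a definite $G$ charge and parity.

### C. Integrals of motion

Let $N$ be the dimension of an auxiliary site. For each possible block $C$ with its defect pattern, label the eigenvectors of $H_C$ by distinct words in $\{1,\dots,N\}^C$. Let $\Pi_{x,\nu}$ project onto the eigenstates whose letter at $x$ is $\nu$. Together with the $D_i$, these form a conserved complete family.

Let $\Gamma_{x,\ell}$ project onto the sectors in which the block of $x$ lies inside $B(x,\ell)$. This event depends only on the defects in $B(x,\ell+R)$. By Lemma 4, the conserved projector $\Pi_{x,\nu}\Gamma_{x,\ell}$ is physically supported in $B(x,\ell+3R)$.

Under the normalized trace and at fixed $\tau$, the dimers are independent. Each contains a defect with probability $p=7/(m^2+7)$. Hence $n$ given Majoranas are all defects with probability at most $p^{n/2}$.

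If the block of $x$ leaves $B(x,\ell)$, there is a chain of $n=\lceil\ell/2R\rceil$ distinct defects that starts within $R$ of $x$ and has steps of length at most $2R$. There are at most $\Delta^n$ possible chains, where $\Delta$ is the number of Majoranas in a ball of radius $2R$. For large enough $m$,

$$\|\Pi_{x,\nu}-\Pi_{x,\nu}\Gamma_{x,\ell}\|_2^2\le\operatorname{tr}(1-\Gamma_{x,\ell})\le(\Delta\sqrt p)^{\ell/2R}\le e^{-2\ell/\xi}.\tag{4}$$

This proves (b).

If the conserved quantities need not be projectors, their tails can also be made exponential in operator norm. The operator $\sum_\ell e^{-\ell/\xi}\,\Pi_{x,\nu}\Gamma_{x,\ell}$ has such tails, and its range is that of $\Pi_{x,\nu}$.

### D. SPT character of the eigenstates

Fix an eigenstate $\bigotimes_C\phi_C$. Give each site an ancilla with one state for each character of $G\times\mathbb Z_2^F$. In each block consider two neutral vectors:

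- $\eta_C$, with uniformly superposed spins, all $n_i=0$ and $c_i=1$, and neutral ancillas;
- $\eta'_C$, equal to $\phi_C$ times a product ancilla state of the opposite charge.

Choose a unitary that maps $\eta_C$ to $\eta_C'$ and is the identity on the orthogonal complement of their span. It is symmetric. Let $u_C$ apply this unitary on the condition that $D_j=0$ for all $j$ outside $C$ whose ball $B_j$ meets $C$.

The gate $u_C$ commutes with $P$. When the condition holds, the constraints centered outside $C$ do not involve $C$. Both vectors satisfy the constraints centered inside $C$, whatever the outside configuration.

Different gates also commute. They act on disjoint blocks, apart from their controls. These controls refer only to indices $j$ that are not defects of the chosen eigenstate, and every gate commutes with those $D_j$.

By Lemma 4, the $Ju_CJ^\dagger$ are commuting symmetric unitaries supported in $C^{+3R}$. Their product takes $\Psi_D\otimes|1\cdots1\rangle$ to the eigenstate, up to product ancillas.

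By Eq. (4), the fraction of eigenstates with a block of diameter above $\ell$ is at most $L^de^{-2\ell/\xi}$. This is at most $1/L$ once $\ell\ge\frac12(d+1)\xi\ln L$. Eigenstates without defects have only single-site blocks. This proves (c) and completes Theorem 2. ∎

## VI. Generalizations and discussion

In the standard classification of two-dimensional SPTs with symmetry $G\times\mathbb Z_2^F$, every phase is either a supercohomology phase or a stack of one with a root phase [4,17]. A root phase is obtained by letting $G$ act on $\Psi_{\rm TF}$ through a surjection $G\to\mathbb Z_2$.

**Corollary.** *For finite Abelian $G$, all these phases are exponentially localizable. They are strictly localizable if and only if they are supercohomology phases.*

*Proof.* Each supercohomology state is prepared from a symmetric product state by a finite-depth circuit that commutes with the symmetry. Conjugating on-site projectors by this circuit localizes the phase strictly [6]. Stacking with the model of Theorem 2 localizes every remaining phase exponentially.

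By Sec. IV, a supercohomology state has twists whose parities multiply to $+1$. Its stack with $\Psi_{\rm TF}$ is therefore SRE and of Majorana type, and Theorem 1 applies. ∎

Of the three scenarios discussed in Ref. [3], the last is thus correct for strict localization: only phases whose symmetry defects bind unpaired Majoranas are obstructed. The restriction to Abelian $G$ is necessary for a faithful action, since a symmetry of a complete family is diagonal in its eigenbasis (compare [18]).

The two theorems also show that strict and exponential localization are different notions. Take the model of Theorem 2 with $\Psi_D=\Psi_{\rm TF}$. No symmetric finite-depth circuit or quasi-local evolution can turn even one of its defect-free eigenstates into an eigenstate of a strictly local complete family. This holds however small $\xi$ is.

Both theorems apply in three dimensions. The Kitaev-chain states of Ref. [19] are natural candidates there, but we have not checked their hypotheses. Like Ref. [3], we have addressed the existence of localized Hamiltonians, and we make no claim about their stability against generic perturbations, which avalanches may destroy for $d>1$ [20]. Finally, our conserved projectors are not independent, and their tails are small in $\|\cdot\|_2$. Whether Majorana phases admit a complete family of *projectors* with uniformly exponential tails in operator norm is left open.

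## Appendix A: Constraints in the presence of flux

We prove Lemma 2. Put $\kappa=2^d$.

**A cover by boxes.** Divide each coordinate circle into an even number of arcs of length between $20\kappa r$ and $40\kappa r$. Color them alternately, and enlarge each by $3\kappa r$ on both sides. Products of these arcs give $\kappa$ families of boxes. Boxes in one family are more than $8r$ apart, and every ball of radius $3\kappa r$ lies in some box.

Let $Y_j$ be the union of the boxes of family $j$ that meet $F$. For large $K$, a single on-site gauge transformation $U_j$ generates $a$ on $Y_j^{+4r}$.

**Reset maps.** Write $\Psi=V|0\rangle$ and $V_j=U_jV$. For $y\in Y_j$, put $\pi_{j,y}=V_j|0\rangle\langle0|_yV_j^\dagger$. This projector is approximately supported in $B(y,r)$ and has expectation one in $U_j\Psi$. Equation (1) gives

$$\pi_{j,y}\,q_y^a\approx q_y^a.\tag{A1}$$

Let $\mathcal R_j$ be the channel that applies $V_j^\dagger$, resets $Y_j$ to $|0\rangle$, and applies $V_j$. On even operators its dual is

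$$\mathcal R_j^*(O)=V_j\,\langle0|V_j^\dagger OV_j|0\rangle_{Y_j}\,V_j^\dagger.$$

The same formula, with the graded partial expectation, defines a contraction on all operators.

Let $O\in\mathcal A_X$, and approximate $V_j^\dagger OV_j$ in $\mathcal A_{X^{+r}}$. Two statements follow.

**(i)** $\mathcal R_j^*(O)$ is approximately supported in $(X^{+r}\setminus Y_j)^{+r}$. If $X^{+r}\subset Y_j$, it is approximately the scalar $\langle O\rangle_{U_j\Psi}$.

**(ii)** $\pi O\pi\approx\pi\mathcal R_j^*(O)\pi$, where $\pi=\prod_{y\in Y_j\cap X^{+r}}\pi_{j,y}$.

By (A1) and (ii), $O$ and $\mathcal R_j^*(O)$ have approximately the same expectation in any state that approximately satisfies $q_y^a=1$ for all $y\in Y_j\cap X^{+r}$. Sums over sites and a bounded number of square roots preserve the meaning of $\approx$.

**Existence.** Apply $\mathcal R_1,\dots,\mathcal R_\kappa$ in turn to the maximally mixed state. Call $y$ *good* at a given step if $\langle q_y^a\rangle\approx1$ then.

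By (i), $y$ is good after step $j$ if $B(y,3r)\subset Y_j$. By (ii), $y$ remains good after a step if all of $B(y,3r)$ was good before it. Each $x\in F$ has $B(x,3\kappa r)\subset Y_j$ for some $j$, so it is good at the end. The final state has $\langle Q\rangle\approx1$, and $Q\ne0$.

**Approximate uniqueness.** Let $O\in\mathcal A_X$ with $X^{+2\kappa r}\subset F$. Apply $\mathcal R_1^*,\dots,\mathcal R_\kappa^*$ in turn, truncating after each step. By (ii), $QOQ$ is approximately unchanged.

By (i), the supports evolve as $X_j=(X_{j-1}^{+r}\setminus Y_j)^{+r}$. A point of $X_\kappa$ would lie in $F$ and within $2\kappa r$ of the complement of every $Y_j$. No such point exists. Hence $QOQ$ is approximately a multiple of $Q$.

**Exactness.** Let $K\ge2\kappa+4$, and let $O\in\mathcal A_{F^\circ}$ be Hermitian. Its dephasing $E(O)$ by the constraints of $F$ commutes with $Q$ and is supported in $(F^\circ)^{+4r}$. The same is true of each spectral projector $e$ of $E(O)$.

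The projector $eQ$ is then approximately a multiple of $Q$, so for large $L$ it equals $0$ or $Q$. Therefore $QOQ=E(O)Q$ is exactly a multiple of $Q$. ∎

## Appendix B: Locality of the map $J$

We prove Lemma 4. By linearity, take $O=|\sigma'\rangle\langle\sigma|\otimes o$, where $\sigma,\sigma'$ are spin configurations on $X$, and $o$ is a homogeneous operator on the fermions and registers in $X$.

Let $\tau,\tau'$ extend $\sigma,\sigma'$ and agree outside $X$. We must show that $T=J_{\tau'}PoPJ_\tau^\dagger$ is supported in $X^{+2R}$ and depends only on the spins there.

Let $S$ consist of the Majoranas in $X^{+R}$ and their partners in $M(\tau)$. By (D1), every Majorana outside $X^{+R}$ has the same dimer in both matchings. So $S$ is a union of dimers of either matching, and the matchings agree outside $S$. Moreover, $S$ lies in $X^{+2R}$, and both $S$ and the matchings on it are determined by the spins there.

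The operator $T$ supercommutes with the algebra of every dimer outside $S$. It is therefore supported on $S$.

Changing spins one at a time in (D2) gives $\Phi_{\tau'}=b\Phi_\tau$, where $b$ is supported in $X^{+R}$ and determined by the spins there. For elements $y,y'$ of the auxiliary dimer algebras on $S$,

$$\big\langle b^\dagger\varphi_{\tau'}(y')^\dagger\,T\,\varphi_\tau(y)\big\rangle_{\Phi_\tau\otimes|1\cdots1\rangle}=\langle\Omega|y'^\dagger o\,y|\Omega\rangle.$$

The state on the left restricts to a pure state on $S$, determined by the dimers there. As $y$ and $y'$ vary, these equations specify all matrix elements of $T$. Everything else in them depends only on the spins in $X^{+2R}$, so the same holds for $T$. ∎

## Appendix C: Absence of degeneracy

The discriminant of $\tilde H$ in each defect sector, and the resultant for each pair of sectors, are polynomials in the couplings. It suffices to show that none vanishes identically.

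Shifting the energies $\epsilon_i(\cdot,*)$ separates the spectra of any two sectors. Within a sector, different blocks have independent couplings, which can be given widely different scales. So we need only find couplings for which a single $H_C$ is nondegenerate.

The group $G$ acts freely on the allowed configurations $z=(\tau,n,c)$ of $C$. Configurations in different orbits differ in some $(n_i,c_i)$ or in the orbit of $\tau|_{B_i}$ for some defect $i$, since the balls of a puddle overlap connectedly. Generic $\epsilon$ and $w$ therefore give distinct energies to distinct orbits, and any chosen orbit can be made the lowest.

In the sector of character $\chi$, nondegenerate perturbation theory gives one eigenvalue $E_{z,\chi}$ for each orbit. It is a power series in $t$ and $s$, with coefficients rational in $\epsilon$ and $w$. We show that $E_{z,\chi}-E_{z,\chi'}$ is not the zero series when $\chi\ne\chi'$.

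Conjugation by a character of one spin $\tau_x$ shifts both $\chi$ and $\chi'$, and only changes the phases of the $t_{x,g}$. We may thus assume $\chi'=1$.

The configuration $z$ is connected to every $gz$ by allowed hops. This is immediate for a single site outside the puddles. In a puddle, first set each non-defect register to $1$. All spin configurations are then allowed, so the spins can be multiplied by $g$ one at a time. Finally restore the registers, which is allowed because the defects again have their original partners.

Make the orbit of $z$ lowest, and take all hopping amplitudes small and negative. By the Perron–Frobenius theorem, the connected component of $z$ has a unique ground state, which is $G$-invariant. Hence $E_{z,1}<E_{z,\chi}$ for $\chi\ne1$, and the series is nonzero.

There are finitely many such series. Generic diagonal couplings and small generic hoppings therefore make all eigenvalues distinct. ∎
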